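# Exact force constant and gyrotropic frequency of a flexible vortex in thin circular ferromagnetic nanodisks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restoring force on a vortex in a soft ferromagnetic disk of radius $R$ and thickness $L$ is calculated in thin-film micromagnetics, with no assumed shape for the displaced vortex. A displacement fixes the total magnetic charge on each radius, and that charge arranges itself as it would on a conductor. For large $R$ this gives the force constant $k_F=\mu_0M_s^2L^2/R$ and the gyrotropic frequency $\omega_G=\gamma\mu_0M_sL/2\pi R$. The standard two-vortices values are 11% too high in this limit. Matching upper and lower bounds also give the leading corrections due to exchange, thickness and vortex inertia. In thermal equilibrium the mean squared core displacement is $2k_BT/k_F$. The gyrotropic mode carries three quarters of the fluctuations of the net in-plane moment, and azimuthal spin waves carry the rest.

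## I. Introduction: The restoring force on a vortex in a thin disk

A vortex displaced by $\mathbf X$ from the center of a magnetic disk feels a force $-k_F\mathbf X$. According to the Thiele equation [1] it then circles the center at frequency $\omega_G=k_F/G$, where $G=2\pi LM_s/\gamma$ is the magnitude of the gyrovector. The constant $k_F$ sets both the frequency of a vortex oscillator and the size of its thermal fluctuations.

The standard estimate is that of Guslienko *et al.* [2], who used the two-vortices profile [3]. At small aspect ratio it gives $k_F=1.109\,\mu_0M_s^2L^2/R$, usually quoted in CGS units as $\omega_G=\tfrac{20}{9}\gamma M_sL/R$ [4]. Metlov [5] included the core and the exchange energy for the same profile. His limiting coefficient is $\tfrac43(2\mathsf C-1)=1.109$, where $\mathsf C$ is Catalan's constant.

Wysin and Figueiredo [6] let the vortex relax numerically at a constrained position. They obtained a softer potential, with a fitted coefficient of 0.878, and showed that the same $k_F$ describes the gyrotropic frequency and the thermal statistics of the core. Later simulations also found the analytic magnetostatic stiffness about 10% too large [7]. Deformable trial profiles have been proposed for pinning [8] and for applied fields [9], the latter with a local approximation to the stray field. To our knowledge, the minimum over all profiles has not been found.

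Here we find it. With $\lambda=\sqrt{2A/\mu_0M_s^2}$ the exchange length, we show that as $R\to\infty$ at fixed $L$ and $\lambda$,

$$k_F=\mu_0M_s^2\frac{L^2}{R}\left[1+\frac{6\lambda^2-L^2}{\pi LR}\ln\frac R\lambda+O\!\left(\frac\lambda R\right)\right],\tag{1}$$

$$\omega_G=\frac{\gamma\mu_0M_sL}{2\pi R}\left[1+\frac{24\lambda^2-5L^2}{4\pi LR}\ln\frac R\lambda+O\!\left(\frac\lambda R\right)\right].\tag{2}$$

Thus the factor $20/9$ is replaced by exactly 2. The frequency is obtained as an eigenvalue of the linearized Landau-Lifshitz equation, so the Thiele equation is not assumed. We then calculate the thermal fluctuations of the core and of the net moment.

As in Ref. [6], the magnetization is taken to be uniform through the thickness. We work to harmonic order about the centered vortex. The results are proved in two cases:

- **(i)** with the full demagnetization kernel of Ref. [6], for $L\le L_0\lambda$, where $L_0>0$ is an absolute constant that we do not evaluate;
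- **(ii)** for every $L$, when the charges on the two faces are given their usual local easy-plane energy. Volume and edge charges are still treated exactly.

For thicker disks with the full kernel, the results hold provided the core has the two properties stated in Sec. III C.

The analogy between a soft film and a conductor is due to Bryant and Suhl [10], and was developed by DeSimone *et al.* [11], for films in an applied field. The new step is to apply it at fixed core position, where each radius becomes a separate conductor.

## II. Thin-film model for the continuum magnet

### A. The energy and units

Lengths are measured in units of $\lambda$, energy in $\mu_0M_s^2L\lambda^2$, and time in $(\gamma\mu_0M_s)^{-1}$. The unit magnetization $\mathbf m$ is set to zero outside the disk $D$. We write $\langle f|g\rangle$ for the integral of $fg$ over the plane, and $|f|_2$ for the corresponding norm. The energy is

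$$E=\tfrac12\int_D|\nabla\mathbf m|^2+\tfrac12\langle m_z|Nm_z\rangle+\tfrac12\langle\rho|K\rho\rangle .\tag{3}$$

The charge $\rho=-\nabla\cdot\mathbf m_\parallel$ includes the edge charge. At wave number $q$, the thickness-averaged Green's operators of Ref. [6] are

$$N(q)=\frac{1-e^{-qL}}{qL},\qquad K(q)=\frac{1-N(q)}{q^2}.$$

In case (ii), $N$ is replaced by 1 in the second term of Eq. (3), and $K$ is unchanged. Throughout, $R$ is large. Constants $C$, and those in $O(\cdot)$, may depend on $L$ but not on $R$.

### B. The demagnetization operators

Let $K_0=L/2q$ be the kernel of a sheet of charge. The difference $K-K_0$ is bounded, and equals $-L^2/6+O(q)$ at small $q$. Also $K\le q^{-2}$ and $1/K\le C(q+q^2)$. The Schwarz inequality then gives, for any potential $U$,

$$\langle U|\rho\rangle^2\le C\left(|U|_2|\nabla U|_2+|\nabla U|_2^2\right)\langle\rho|K\rho\rangle .\tag{4}$$

The operator $N$ satisfies $0\le1-N\le qL/2$. It is convolution with

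$$g(r)=\frac1{2\pi L}\left(\frac1r-\frac1{\sqrt{r^2+L^2}}\right),$$

which is positive, has unit integral, and is at most $L/4\pi r^3$. Hence $N$ preserves a bound of the form $O((1+r)^{-9/4})$.

## III. The dynamics near the centered vortex

### A. Energy of a small deformation

The centered vortex is $\mathbf m_0=s\,\hat{\mathbf e}_\phi+c\,\hat{\mathbf e}_z$, with $s=\sin\Theta(r)$ and $c=\cos\Theta(r)$. It has $\rho=0$. With $n=Nc$, the equilibrium condition is

$$\Theta''+\frac{\Theta'}r=\frac{sc}{r^2}-sn,\qquad\Theta(0)=0,\quad\Theta'(R)=0.\tag{5}$$

Azimuthal harmonics decouple at second order. Only the first harmonic moves the core or changes the net in-plane moment. It consists of two independent copies, related by a quarter turn, of

$$\delta\mathbf m=a(r)\cos\phi\,(c\,\hat{\mathbf e}_\phi-s\,\hat{\mathbf e}_z)+b(r)\sin\phi\,\hat{\mathbf e}_r .\tag{6}$$

We write $\eta=(a,b)$, and $w=(w_a,w_b)$ for a second such pair. Radial integrals run from 0 to $R$ unless shown otherwise.

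Expanding Eq. (3) in the polar angles of $\mathbf m$ and using Eq. (5) gives an energy increase $Q(\eta)/2$. Here $Q=Q_0+S$, with $S(\eta)=\langle\rho_\eta|K\rho_\eta\rangle$ and

$$Q_0(\eta)=\pi\!\int\!\left[a'^2+b'^2+\frac{2c^2a^2+(1+c^2)b^2-4cab}{r^2}-cn(a^2+b^2)-\Theta'^2b^2\right]r\,dr+\langle z|Nz\rangle,\tag{7}$$

where $z=sa\cos\phi$. The same letters denote the associated symmetric bilinear forms.

The charge $\rho_\eta$ consists of $r^{-1}[ca-(rb)']\sin\phi$ in the volume and $b(R)\sin\phi$ on the edge. Its interaction with a potential $V(r)\sin\phi$ is

$$\langle V\sin\phi|\rho_\eta\rangle=\pi\int(rbV'+caV)\,dr.\tag{8}$$

A rigid unit shift along $-x$ is $\partial_x\mathbf m_0$, which is the pair $\xi=(\Theta',s/r)$. We define the core displacement and the force constant by

$$X(\eta)=\frac1{s(R)}\int ca\,dr,\qquad k=\min_{X(\eta)=1}Q(\eta).\tag{9}$$

Then $X(\xi)=1$, and $k_F=\mu_0M_s^2Lk$. The weight $c$ confines this measure of position to the core. Other definitions give the same result (Sec. V A). We call $w$ *pinned* if $X(w)=0$.

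### B. Normal modes

A rotating mode is obtained by replacing $\phi$ with $\phi\mp\omega t$ in the two trigonometric factors of Eq. (6). We choose the sign so that $\omega>0$ is the gyrotropic sense. The linearized Landau-Lifshitz equation becomes

$$Q(\eta,w)=\omega B(\eta,w)\ \text{ for all }w,\qquad B(\eta,w)=\pi\int(aw_b+bw_a)\,r\,dr.\tag{10}$$

We will find that $Q$ is positive definite. The lowest positive frequency $\omega_G$ is then the largest $\omega$ for which $Q-\omega B$ is nonnegative.

### C. What is needed from the core

Introduce the norm

$$\|\eta\|^2=\int\left[a'^2+b'^2+a^2+\frac{b^2}{1+r^2}+\frac{(a-b)^2}{r^2(1+r^2)}\right]r\,dr .$$

Up to a constant, it bounds $|b(R)|$, $R^{1/2}|a(R)|$ and $\int(|a|+|b|)(1+r)^{-2}dr$. We use two properties of the core:

- **(C1) Localization.** $|\Theta-\pi/2|+|\Theta'|\le C(1+r)^{-9/4}$.
- **(C2) Stability when pinned.** $\|w\|^2\le CQ(w)$ for all pinned $w$.

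Both are proved for cases (i) and (ii) in Sec. IV D.

Property (C1) gives $|s|\le Cr$ and $n=O((1+r)^{-9/4})$. The numerator in Eq. (7) equals $2c^2(a-b)^2+s^2b^2-4c(1-c)ab$, so $|Q_0(\eta)|\le C\|\eta\|^2$. Together with (C2), this gives

$$\|w\|^2+S(w)\le CQ(w)\qquad(w\text{ pinned}).\tag{11}$$

Differentiating Eq. (5) shows that $\xi$ solves the Euler-Lagrange equations of $Q_0$, apart from boundary terms:

$$Q_0(\xi,w)=-\frac{\pi s(R)}Rw_b(R)+\pi R\,\Theta''(R)w_a(R)-c(R)\oint_{\partial D}\cos\phi\;N(sw_a\cos\phi)\,dl .$$

The last term comes from the jump of $m_z$ at the edge and is absent in case (ii). Since $N\le C/(1+q)$, the line integral is $O(R^{1/2}\|w\|)$. For $w=\xi$ it is $O(R^{-5/4})$, by the pointwise bound in Sec. II B. Equation (5) gives $\Theta''(R)=O(R^{-9/4})$. Therefore

$$Q_0(\xi,w)=-\frac{\pi s(R)}Rw_b(R)+O(R^{-7/4}\|w\|),\qquad Q_0(\xi)=O(R^{-2}).\tag{12}$$

## IV. Vortex state properties and zero-temperature dynamics

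### A. The displaced vortex as a charged conductor

Setting $V=1$ in Eq. (8) shows that the charge per unit angle is $s(R)X\sin\phi$, whatever $b$ may be. Relaxation can move charge along a radius but cannot change its total. The stray-field energy is therefore least when every radius is an equipotential.

Consider two charge densities on a disk of radius $\ell$,

$$\sigma_1=\frac{2\sin\phi}{\pi r\sqrt{\ell^2-r^2}},\qquad\sigma_2=\frac{4r\sin\phi}{\pi\ell^2\sqrt{\ell^2-r^2}} .$$

Each has charge $\sin\phi$ per unit angle. The first solves the equipotential problem, and the second is needed in Sec. V.

For a density $\sigma(r)\sin\phi$, let $\tilde\sigma(q)=\int\sigma(r)J_1(qr)\,r\,dr$. Then $\langle\sigma|K\sigma\rangle=\pi\int_0^\infty K\tilde\sigma^2q\,dq$. Standard Bessel integrals [12] give

$$\tilde\sigma_1=\frac2\pi\,\frac{1-\cos q\ell}{q\ell},\qquad\tilde\sigma_2=\frac4\pi\,\frac{\sin q\ell-q\ell\cos q\ell}{(q\ell)^2}.\tag{13}$$

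The potentials are $K_0\sigma_j=V_j\sin\phi$, where $V_j=\tfrac L2\int_0^\infty\tilde\sigma_jJ_1(qr)\,dq$. The Weber-Schafheitlin integrals [12] give

$$V_1=\frac L{\pi\ell},\qquad V_2=\frac{Lr}{2\ell^2}\qquad(r\le\ell),\tag{14}$$

$$V_1=\frac L{\pi\ell}\left(1-\sqrt{1-\frac{\ell^2}{r^2}}\right),\qquad V_2=\frac L{\pi\ell^2}\left(r\arcsin\frac\ell r-\ell\sqrt{1-\frac{\ell^2}{r^2}}\right)\qquad(r\ge\ell).\tag{15}$$

In particular $\langle\sigma_1|K_0\sigma_1\rangle=\pi V_1=L/\ell$, which is the leading term of Eq. (1). Outside the core, the corresponding deformation for $\ell=R$ is

$$b(r)=\frac{2X}{\pi r}\arccos\frac rR .\tag{16}$$

The two-vortices model has $b=X(1-r^2/R^2)/r$ instead.

Profile (16) has infinite exchange energy, so we smooth it. Take $\ell=R-1$, and let $\zeta\ge0$ be a smooth radial function with unit integral, supported in the unit disk. Put

$$\rho_j=\nu_j\,\zeta*\sigma_j,\qquad h_j=\frac1r\int_0^r\rho_j(t)\,t\,dt,\qquad\eta_j=\xi-(0,h_j).\tag{17}$$

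Here $\rho_j(r)$ is the radial factor of $\rho_j$, and $\nu_j$ is fixed by $Rh_j(R)=s(R)$. The state $\eta_j$ has $X=1$, volume charge $\rho_j$ and no edge charge.

Taylor expansion gives $\zeta*\sin\phi=v(r)\sin\phi$, with $v-1=O((1+r)^{-2})$ and $v'=O((1+r)^{-3})$. Hence $\nu_j=1+O(1/R)$. The Fourier transform $\hat\zeta$ decays rapidly, and Eq. (13) gives

$$|\tilde\rho_j|\le C|\hat\zeta(q)|\min\!\left(1,\frac1{qR}\right),\qquad|\rho_j|\le\frac CR,\qquad|h_j|\le\frac{C\min(r,1)}R.\tag{18}$$

For the last bound we also used that the charge per unit angle of $\sigma_j$ within radius $r$ is $O(r/R)$.

### B. The force constant $k_F$

We first evaluate $Q_0$ on $\eta_j$, dropping the index $j$ on $h$. From Eq. (7),

$$Q_0((0,h),w)=\pi\!\int\!\left(h'w_b'+\frac{hw_b}{r^2}\right)r\,dr+\pi\!\int\! h\left[\left(\frac{c^2}{r^2}-cn-\Theta'^2\right)w_b-\frac{2c}{r^2}w_a\right]r\,dr.\tag{19}$$

By (C1) and Eq. (18), the second term is $O(\|w\|/R)$, and it is $O(R^{-2})$ for $w=(0,h)$. Since $(rh)'=r\rho_j$, the first term equals

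$$\pi\int\rho_j\,(rw_b)'\,dr-\pi h(R)w_b(R).$$

We integrate by parts, using $\rho_j(R)=0$, and apply Eqs. (8) and (12). This gives

$$Q_0(\eta_j,w)=\langle\rho_j|\rho_w\rangle+O(\|w\|/R),\qquad Q_0(\eta_j)=\langle\rho_j|\rho_j\rangle+O(R^{-2}).\tag{20}$$

*Upper bound.* Equation (20) gives $Q(\eta_1)=\pi\int_0^\infty(1+K)\tilde\rho_1^2\,q\,dq+O(R^{-2})$. Because $|1-\hat\zeta^2|\le C\min(q^2,1)$, the part containing $K_0$ is $L/R+O(R^{-2})$. In the remaining part, the factor $(1+K-K_0)\hat\zeta^2$ is $1-L^2/6+O(q)$ for $q\le1$ and decays rapidly beyond. That part is therefore

$$\left(1-\frac{L^2}6\right)\frac4{\pi R^2}\int_0^\ell\frac{(1-\cos x)^2}x\,dx+O(R^{-2}).$$

The mean of $(1-\cos x)^2$ is $3/2$, so

$$Q(\eta_1)=\frac LR+\frac{6-L^2}{\pi R^2}\ln R+O(R^{-2}).\tag{21}$$

*Lower bound.* We show that no further deformation can lower this by more than $O(R^{-2})$. For pinned $w$, Eqs. (11) and (20) give

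$$Q(\eta_j,w)=\langle(1+K-K_0)\rho_j|\rho_w\rangle+\langle K_0\rho_j|\rho_w\rangle+O(R^{-1})Q(w)^{1/2}.$$

By the Schwarz inequality and Eq. (18), the square of the first term is at most

$$C\,S(w)\int_0^\infty(q+q^2)\,\tilde\rho_j^2\,q\,dq\le CR^{-2}S(w).$$

For the second term, Eq. (14) shows that in $r\le R-2$ the potential $K_0\rho_j$ coincides with

$$U_1=\frac{\nu_1L}{\pi\ell}\,v(r)\sin\phi,\qquad U_2=\frac{\nu_2L}{2\ell^2}\,y,$$

where $y=r\sin\phi$. By Eq. (15), the difference $K_0\rho_j-U_j$ and its gradient are $O(R^{-3/2})$ in the ring $R-2\le r\le R+1$.

Since $\rho_w$ vanishes outside the disk, we may cut this difference off smoothly between $R$ and $R+1$. The ring has area $O(R)$, so by Eq. (4) it contributes $O(R^{-1})S(w)^{1/2}$. Finally, Eq. (8) and the decay of $v'$ and $c$ give $\langle U_1|\rho_w\rangle=O(\|w\|/R)$.

Let $P(w)=\langle y|\rho_w\rangle=\int_D\delta m_y$ be the net moment. We have shown that, for pinned $w$,

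$$Q(\eta_1,w)=O(R^{-1})Q(w)^{1/2},\tag{22}$$

$$Q(\eta_2,w)=\frac{\nu_2L}{2\ell^2}P(w)+O(R^{-1})Q(w)^{1/2}.\tag{23}$$

Every state with $X=1$ is $\eta_1+w$ with $w$ pinned. By Eq. (22),

$$Q(\eta_1+w)\ge Q(\eta_1)-CR^{-1}Q(w)^{1/2}+Q(w)\ge Q(\eta_1)-C^2/4R^2 .$$

Hence $k$ is given by the right side of Eq. (21), which is Eq. (1) in physical units. Since $k>0$, property (C2) shows that $Q$ is positive definite. The true minimizer $\eta_F$ satisfies

$$Q(\eta_F,w)=0\ \ (w\text{ pinned}),\qquad Q(\eta_F-\eta_1)=O(R^{-2}).\tag{24}$$

### C. The gyrotropic frequency

We first show that pinned deformations have high frequency. Given $\psi(r)$ with $\int_1^R\psi^2r\,dr=1$, define

$$V(r)=-\min(r,1)\int_{\max(r,1)}^R\psi\,dt$$

in the disk, and $V=0$ outside. Then $V^2\le\ln(R/r)$. The potential $U=V\sin\phi$ thus has $|U|_2\le CR$ and $|\nabla U|_2\le C\ln R$.

By Eq. (8), $\pi\int_1^Rw_b\psi\,r\,dr$ differs from $\langle U|\rho_w\rangle$ by $O(\sqrt{\ln R}\,\|w\|)$. We apply Eq. (4) and maximize over $\psi$. For pinned $w$ this gives

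$$\int w_b^2\,r\,dr\le CR\ln R\;Q(w),\qquad|B(w)|\le C\sqrt{R\ln R}\;Q(w).\tag{25}$$

For $0\le\omega\le L/R$, the form $Q_\omega=Q-\omega B$ is therefore at least $Q/2$ on pinned states. It is nonnegative on all states exactly when its minimum over $X=1$ is nonnegative.

A moving vortex tilts slightly out of the plane far from its core, and this must be included to find that minimum. Write $\eta_1=(\Theta',b_1)$ and define

$$e=(f,0),\qquad f=sb_1,\qquad z_e=sf\cos\phi .$$

Since $b_1=s/r-h_1$, Eq. (18) and (C1) give $f(R)=0$, $|f|\le Cr/(1+r^2)$ and $|\nabla z_e|_2\le C$. They also give

$$B(\eta_1)=2\pi+O(R^{-1}),\qquad B(\eta_1,e)=\pi\ln R+O(1),\qquad B(e)=0.\tag{26}$$

Three further estimates are needed.

First, in $Q(e,w)$ every term except $\langle z_e|N(sw_a\cos\phi)\rangle$ is $O(\|w\|+S(w)^{1/2})$. Here we use $S(e)\le\pi\int c^2f^2r\,dr\le C$. In the exceptional term $N$ may be replaced by 1, because $|(1-N)z_e|_2\le\tfrac L2|\nabla z_e|_2$. What remains is $\pi\int b_1w_ar\,dr+O(\|w\|)$. Since $\int\Theta'w_br\,dr=O(\|w\|)$, we obtain

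$$Q(e,w)=B(\eta_1,w)+O(1)\,Q(w)^{1/2}\qquad(w\text{ pinned}).\tag{27}$$

Second, $Q(e)=\pi\ln R-\langle z_e|(1-N)z_e\rangle+O(1)$, and the middle term is bounded. To see this, split $z_e$ smoothly into $O(\ln R)$ pieces $z_i$ supported where $r\sim2^i$. They satisfy $|z_i|_2\le C$ and $|\nabla z_i|_2\le C(2^{-i}+R^{-1}\sqrt{\ln R})$. The square roots of $\langle z_i|(1-N)z_i\rangle\le\tfrac L2|z_i|_2|\nabla z_i|_2$ then have a bounded sum.

Third, $Q(\eta_1,e)=O(1/R)$. Its three parts are as follows:

- $Q_0(\xi,e)=O(R^{-7/4}\sqrt{\ln R})$, by Eq. (12).
- $Q_0((0,h_1),e)=O(1/R)$, by Eq. (19).
- $\langle K\rho_1|\rho_e\rangle=O(1/R)$, by Eq. (8), since Eqs. (14), (15) and (18) give $|K\rho_1|\le C/R$.

Now take the state $\eta_1+\omega e$, which has $X=1+O(1/R)$. These estimates give

$$Q_\omega(\eta_1+\omega e)=k-2\pi\omega-\pi\omega^2\ln R+O(R^{-2}).\tag{28}$$

For pinned $w$, Eqs. (22), (25) and (27) give

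$$Q_\omega(\eta_1+\omega e,w)=Q(\eta_1,w)+\omega\,[Q(e,w)-B(\eta_1,w)]-\omega^2B(e,w)=O(R^{-1})Q(w)^{1/2}.$$

As in Sec. IV B, further relaxation gains only $O(R^{-2})$. Normalizing to $X=1$ changes the value by the same order. The right side of Eq. (28) is thus the required minimum, and its zero is

$$\omega_G=\frac k{2\pi}\left[1-\frac L{4\pi R}\ln R+O(R^{-1})\right].\tag{29}$$

Inserting Eq. (21) gives Eq. (2).

Equation (28) has the form of a Thiele equation with a mass, which in physical units is $\pi L\ln(R/\lambda)/\mu_0\gamma^2$. Vortex masses that arise from such a tilt, or from coupling to spin waves, are familiar [13]. Equation (29) gives the resulting frequency shift with a controlled error.

The gyrotropic mode is well separated from the others. Write any state as $X\eta_1+w$ with $w$ pinned. Then $X^2\le CR\,Q(\eta)$, $Q(w)\le CQ(\eta)$ and $|B(\eta_1,w)|\le C\sqrt{\ln R}\,\|w\|$. With Eqs. (25) and (26), these imply

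$$|B(\eta)-2\pi X(\eta)^2|\le C\sqrt{R\ln R}\;Q(\eta).\tag{30}$$

In the inner product $Q$, the form $B$ is therefore a rank-one form of norm $2\pi/k\sim R$, plus a perturbation of norm $O(\sqrt{R\ln R})$. By the minimax principle, every other mode of the first harmonic has $|\omega|\ge C^{-1}(R\ln R)^{-1/2}$. The same gap shows that the normalized gyrotropic eigenvector lies within $O(\sqrt{\ln R/R})$ of $\eta_F/\sqrt k$.

### D. Localization and stability of the core

It remains to prove (C1) and (C2). In this subsection the constants are also independent of $L$.

*Localization in case (ii).* Minimize the energy over profiles with $0\le\Theta\le\pi/2$. For large $R$ the minimizer is not $\Theta\equiv0$, whose energy is of order $R^2$. It solves

$$(r\Theta')'=(r^{-1}-r)\,sc,\qquad0<\Theta<\pi/2 .$$

The function $r\Theta'$ vanishes at both ends, increases for $r<1$ and decreases for $r>1$. Hence $\Theta'>0$ in between.

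If $\Theta\le\pi/4$ on $[2,r_0]$, then $\Theta''+\Theta'/r+3\Theta/2\pi\le0$ there. By Sturm comparison this is impossible for a sufficiently large absolute constant $r_0$. Beyond $r_0$, the function $\vartheta=\pi/2-\Theta$ obeys $\vartheta''\ge\vartheta/4$ and $\vartheta'(R)=0$. Thus $\vartheta$, and then $\Theta'$, are $O(e^{-r/2})$.

Multiplying the equation by $r\Theta'$ and integrating gives $(1-r^2)s^2\le r^2\Theta'^2\le s^2$. It follows that $\Theta/r$ is bounded above and below on $(0,r_0]$, and that $\Theta'$ is bounded. This proves (C1).

Every sequence $R\to\infty$ now has a subsequence on which the profiles converge locally to a vortex in the whole plane. The limit has $0<\Theta<\pi/2$ and $\Theta'>0$. In particular, $\Theta'$ is uniformly bounded below on each fixed interval $(0,r_1]$.

*Localization in case (i).* Call the preceding profile $\Theta_0$, and set $\Theta=\Theta_0+u$. Equation (5) becomes

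$$\mathcal Lu=(1-r^{-2})\,\mathcal N(u)-s(1-N)c,\qquad\mathcal L=-\nabla^2+(r^{-2}-1)\cos2\Theta_0,\tag{31}$$

with $u'(R)=0$. Here $\mathcal N(u)$ is the part of $\tfrac12\sin2(\Theta_0+u)$ beyond first order in $u$.

The positive function $\sin2\Theta_0$ satisfies the boundary condition, and $\mathcal L\sin2\Theta_0=4\Theta_0'^2\sin2\Theta_0$. Hence $\mathcal L\ge4\Theta_0'^2$. Also, the potential in $\mathcal L$ exceeds $(1+r^{-2})/4$, apart from a bounded term supported in a fixed interval. A convex combination of these two bounds shows that $\mathcal L$ is uniformly coercive in the norm

$$|u|_*^2=\int\left(u'^2+u^2+\frac{u^2}{r^2}\right)r\,dr .$$

Coercivity survives conjugation by the weight $\varpi=(1+\epsilon^2r^2)^{7/8}$ for a small fixed $\epsilon$, because $|\varpi'|\le C\epsilon\varpi$.

For $L\le1$ and any function $F$ on $D$, extended by zero,

$$|\varpi(1-N)F|_2\le C\sqrt L\,\|\varpi F\|_{H^1(D)}.\tag{32}$$

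To prove this, write $(1-N)F(\mathbf x)=\int g(t)[F(\mathbf x)-F(\mathbf x-\mathbf t)]\,d^2t$. For $t\le1$, the weighted norm of the difference is at most $C\sqrt t\,\|\varpi F\|_{H^1(D)}$, and $\int g\sqrt t\,d^2t=C\sqrt L$. For $t>1$, use $\varpi(\mathbf x)\le C[\varpi(\mathbf x-\mathbf t)+\varpi(\mathbf t)]$ and Young's inequality. On that region $\int g$ and $|\varpi g|_2$ are $O(L)$, while $\int|F|\le C|\varpi F|_2$.

Since $\sup|u|\le|u|_*$, the first term on the right of Eq. (31) has weighted dual norm $O(|\varpi u|_*^2)$ and Lipschitz constant $O(|\varpi u|_*)$. By Eq. (32), the second has norm and Lipschitz constant $O(\sqrt L)$. For small $L$, the contraction principle gives a solution with $|\varpi u|_*\le C\sqrt L$.

The radial Sobolev inequality then gives $|u|\le C\sqrt L\,(1+r)^{-9/4}$. Equation (5) gives $\Theta'=O(r^{-9/4})$ for $r\ge1$. Near the origin, comparison with $r^{1/2}$ gives $|\Theta|\le Cr^{1/2}$. Then $\nabla^2\Theta-\Theta/r^2=O(r^{-1/2})$, so $\Theta'$ is bounded. This proves (C1).

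*Stability in both cases.* Write $Q_0=\pi(I_1-I_2)-\langle z|(1-N)z\rangle$, where

$$I_1=\int\left[a'^2+b'^2+a^2+\frac{s^2b^2+2c^2(a-b)^2}{r^2}\right]r\,dr,$$

$$I_2=\int\left[(c^2+cn)a^2+(cn+\Theta'^2)b^2+\frac{4c(1-c)}{r^2}ab\right]r\,dr .$$

The form $I_1$ is uniformly equivalent to $\|\eta\|^2$. By Eq. (32), the last term of $Q_0$ is $O(\sqrt L)\|\eta\|^2$ in case (i). It is absent in case (ii).

Suppose that (C2) fails. Since $S\ge0$, there is then a sequence of pinned states with $I_1=1$ and $Q_0\le o(1)$, along which $R\to\infty$ and, in case (i), $L\to0$. On a subsequence, the profiles converge to a whole-plane vortex of the local model, and the states converge weakly to some $\eta$.

The coefficients of $I_2$ are bounded and decay as given by (C1). Local compactness therefore makes $I_2$ and $X$ converge. The limit has $X(\eta)=0$ and $I_2(\eta)\ge1\ge I_1(\eta)$. Thus $\eta\ne0$ and $Q_0(\eta)\le0$.

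Now factor out the translation mode, as is done for Ginzburg-Landau vortices [14], by writing $\eta=(\Theta'\alpha,\,s\beta/r)$. For states supported away from $0$ and $\infty$, integration by parts gives

$$Q_0=\pi\int_0^\infty\left[\Theta'^2\alpha'^2+\frac{s^2}{r^2}\beta'^2+\frac{2cs\Theta'}{r^3}(\alpha-\beta)^2\right]r\,dr .$$

Such states are dense, so by Fatou's lemma the right side is a lower bound for all states. All three coefficients are positive. Hence $Q_0(\eta)\le0$ forces $\alpha=\beta$ to be a constant. That constant is $X(\eta)=0$, which contradicts $\eta\neq0$. This proves (C2).

## V. Thermal effects in vortex dynamics in circular disks

### A. Fluctuations of the core position

In the harmonic approximation, each copy of Eq. (6) has Boltzmann weight $e^{-Q/2\mathcal T}$, where $\mathcal T=k_BT/\mu_0M_s^2L\lambda^2$. A linear observable $Y$ has variance $\mathcal T\sup Y^2/Q$. Since $\eta_F$ is $Q$-orthogonal to the pinned states,

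$$\frac{\langle Y^2\rangle}{\mathcal T}=\frac{Y(\eta_F)^2}k+\sup_{w\text{ pinned}}\frac{Y(w)^2}{Q(w)} .\tag{33}$$

For $Y=X$ the variance is exactly $\mathcal T/k$, with all spin waves included. The distance $r$ of the core from the center therefore has the Boltzmann distribution of Ref. [6], now with a known width. In physical units,

$$p(r)=\frac{k_Fr}{k_BT}\,e^{-k_Fr^2/2k_BT},\qquad\langle r^2\rangle=\frac{2k_BT}{k_F}\simeq\frac{2k_BT\,R}{\mu_0M_s^2L^2}.\tag{34}$$

Let $Y$ be any other measure of position that depends only on $a$, with $Y(\xi)=1$ and $|Y(\eta)|\le C\|\eta\|$. An example is the $m_z^2$-weighted centroid of Ref. [6], linearized and calibrated on a rigid shift. Equation (24) gives $Y(\eta_F)=1+O(1/R)$, and the last term of Eq. (33) is $O(1)$. The force constant defined by $Y$ is thus $k+O(R^{-2})$, and Eq. (1) is unchanged.

By the statement following Eq. (30), the gyrotropic mode carries all but a fraction $O(\ln R/R)$ of $\langle r^2\rangle$. The speed of that component of the motion has a Boltzmann distribution with mass $k_F/\omega_G^2$. This tends to $4\pi^2R/\mu_0\gamma^2$, which fixes the coefficient of the gyrotropic mass introduced in Ref. [6].

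### B. Fluctuations of the net moment

Smoothing by $\zeta$ preserves dipole moments, so $P(\eta_1)=2\nu_1\ell$ and $P(\eta_2)=8\nu_2\ell/3$. The difference $d=\eta_2-\eta_1$ is pinned. Subtracting Eq. (22) from Eq. (23) gives

$$Q(d,w)=\frac{\nu_2L}{2\ell^2}P(w)+O(R^{-1})Q(w)^{1/2}.$$

Taking $w=d$ shows that $Q(d)=(L/3R)[1+O(R^{-1/2})]$. Maximizing over $w$ then gives

$$\sup_{w\text{ pinned}}\frac{P(w)^2}{Q(w)}=\frac{4R^3}{3L}\left[1+O(R^{-1/2})\right].\tag{35}$$

Equations (24) and (35) give $P(\eta_F)=2R+O(R^{1/2})$. The spatially averaged magnetization $\bar m=P/\pi R^2$ of a displaced vortex is therefore $(2/\pi)X/R$, compared with $(2/3)X/R$ in the two-vortices model.

The two terms of Eq. (33) are now $4R^3/L$ and $4R^3/3L$ to leading order. In physical units, each in-plane component of $\bar m$ has

$$\langle\bar m^2\rangle=\frac{16\,k_BT}{3\pi^2\mu_0M_s^2L^2R}\left[1+O\!\left(\sqrt{\lambda/R}\right)\right].\tag{36}$$

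The corresponding static susceptibility is $16R/3\pi L$, the value expected from the conductor analogy [10].

The modes of Eq. (10) form a $Q$-orthonormal basis. A normalized mode $\eta$ contributes $\mathcal TP(\eta)^2$ to $\langle P^2\rangle$, at its own frequency. Since the gyrotropic eigenvector is close to $\eta_F/\sqrt k$, its share is

$$\frac{\langle\bar m^2\rangle_G}{\langle\bar m^2\rangle}=\frac34+O\!\left(\sqrt{\frac{\ln R}R}\right).\tag{37}$$

The remaining quarter belongs to the azimuthal spin waves, which include the doublet seen in the thermal spectra of Ref. [6]. The static susceptibility divides in the same ratio.

## VI. Discussion and conclusions

A displacement of the vortex fixes how much charge lies on each radius, but not where it lies. The two-vortices profile spreads that charge with a density independent of $r$. The optimal profile (16) moves it toward the center and the rim, and lowers the limiting coefficient of $k_F$ from 1.109 to 1.

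At finite size, exchange resists this concentration of charge and stiffens the vortex. Finite thickness weakens the short-range repulsion between charges and softens it. The two logarithmic terms cancel at $L=\sqrt6\,\lambda$, about 13 nm in Permalloy. This suggests why a single coefficient fitted over finite disks, such as 0.878, can lie below the limiting value.

The table compares Eqs. (1) and (2), without their remainders, with values published in Ref. [6] for Permalloy ($\lambda=5.3$ nm). There are no adjustable parameters.

| $R$ (nm) | $L$ (nm) | Quantity | Ref. [6] | Eq. (1) or (2) |
|---|---|---|---|---|
| 180 | 10 | $k_FR/\mu_0M_s^2L^2$ | 1.01 | 1.04 |
| 180 | 20 | $k_FR/\mu_0M_s^2L^2$ | 0.91 | 0.93 |
| 120 | 20 | $\omega_G/2\pi$ (GHz) | 0.71 | 0.69 |

This comparison is only indicative. The omitted $O(\lambda/R)$ terms may be as large as the differences shown, and the simulated frequency was obtained at 300 K. We have also not proved (C1) and (C2) for the full face-charge kernel at these thicknesses.

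The core enters the derivation only through those two properties, so its detailed shape affects neither the leading terms nor the logarithms. Variation of the magnetization through the thickness lies outside the model, and could change the terms proportional to $L^2$ in the brackets of Eqs. (1) and (2). Anharmonic effects, including thermal softening of the potential, have not been treated.
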